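\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\di}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
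\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the determinant formulas\\
for classical $\Wc$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Ragoucy showed that the principal classical $\Wc$-algebras of types
$A$, $B$, $C$, $D$ and $G_2$ have free generators which can be read off from
noncommutative determinants. We give a short self-contained proof of their theorem.
It rests on one matrix identity and one comparison of leading terms, both common to
all five types. It uses no structure theorem for $\Wc$-algebras, no gauge fixing,
no screening operators and no folding. Separately, we give a direct proof of the
Chevalley-type isomorphism which takes the determinants to the Miura operators.
\end{abstract}

\section{Introduction}
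\label{sec:int}

Let $f$ be a principal nilpotent element of a complex reductive Lie algebra $\g$.
The {\it classical $\Wc$-algebra\/} $\Wc(\g,f)$ first appeared in the work of Drinfeld
and Sokolov~\cite{ds:la} as the algebra of gauge invariants of a first order
differential operator. De Sole, Kac and Valeri~\cite{dskv:cw} recast it as a Poisson
vertex algebra. In that setting Molev and Ragoucy~\cite{mr:cw} proved that, in each of the
types $A$, $B$, $C$, $D$ and $G_2$, a noncommutative determinant supplies free
generators of $\Wc(\g,f)$.

Their proof has three parts. Invariance of the determinants is checked for each type and
each simple root by expanding in minors, and type $G_2$ is obtained by folding $\oa_8$.
Generation is deduced from the structure theorem for classical $\Wc$-algebras
\cite[Theorem~3.14 and Corollary~3.19]{dskv:cw}, which relies on Drinfeld--Sokolov gauge
fixing. Algebraic independence is deduced from the description of the kernels of the screening
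operators in \cite[Ch.~8]{f:lc}.

Two later works are closest to ours. De Sole, Kac and Valeri~\cite{dskv:ca}, extending
\cite{dskv:gl}, attached to a representation of $\g$ a quasideterminant with coefficients in
$\Wc(\g,f)$, for any nilpotent $f$. This treats invariance uniformly, but the passage
to generators still goes through the structure theorem. In type $A$, the paper \cite{mr:cc}
avoids the structure theorem. It proves invariance by expanding the determinant, independence
by looking at leading terms, and generation by an elimination of variables adapted to that type.

Our main observation is that the determinants make the existence part of the structure theorem
unnecessary. Only an upper bound on $\Wc(\g,f)$ is needed, and it can be read off from the
leading terms of the defining equations. This gives generation and independence together, for
every $\g$, from the injectivity of $\ad f$ on $\n_+$ (Proposition~\ref{prop:crit}). The leading
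terms of the proposed generators are found from an ordinary characteristic polynomial.
For invariance, we identify each determinant of \cite{mr:cw}, up to a scalar, with the inverse
of a corner entry of an inverse matrix. In type $D$ this takes one row operation and one column
operation, and the additional generator is invariant because its square is. Type $G_2$ is
treated exactly like type $B$.

Theorems~\ref{thm:abc}, \ref{thm:d} and \ref{thm:g} below are Theorems~3.2, 4.1, 5.1, 6.2 and 7.1
of \cite{mr:cw}; we refer to the arXiv version throughout. In type $G_2$ the normalization of
three root vectors given there has to be adjusted; see Remark~\ref{rem:norm}. The last section,
on which these theorems do not depend, deals with the Miura transformation.

Several ingredients are not new. Proposition~\ref{prop:corner} is a special case of the
invariance theorem of \cite{dskv:ca}, and the gauge covariance behind it goes back to
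\cite{ds:la}. Lemma~\ref{lem:hess} is the formula for the quasideterminant of an almost
triangular matrix; see \cite{ggrw:q}. The statement of Proposition~\ref{prop:crit} is known from
\cite{dskv:cw}. Its proof here isolates the elementary half of the filtration argument
used for the BRST complex (see e.g. \cite{dsk:fa}, \cite{s:ss}), and the independence part is as
in \cite{dskv:cw} and \cite{mr:cc}. All three statements are proved in full below.

\section{Definitions and preliminaries}
\label{sec:def}

\subsection{Differential algebras and leading terms}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a reductive Lie algebra over $\CC$ with a nondegenerate
invariant symmetric form $(.|.)$. Put $n=\dim\h$ and $\p=\n_-\oplus\h$. Write $\g=\bigoplus_k\g_k$,
where $\g_0=\h$ and $\g_k$ for $k\ne0$ is the sum of the root spaces of height $k$. The form pairs
$\g_k$ with $\g_{-k}$. Let $f\in\g_{-1}$ be a sum of nonzero root vectors, one for each negative
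simple root. It belongs to an $\sll_2$-triple $\{e,f,2x\}$ in which $x\in\h$ acts on $\g_k$
as multiplication by $k$. Hence $\ad f$ is injective on $\n_+$.

For a subspace $\mathfrak a\subset\g$, let $\Vc(\mathfrak a)$ be the polynomial algebra in the
variables $Y^{(r)}=\di^r(Y)$, where $r\geqslant0$ and $Y$ runs over a basis of $\mathfrak a$.
For $X\in\g$, the $\la$-bracket $P\mapsto\{X_\la P\}$ is the derivation $\Vc(\g)\to\Vc(\g)[\la]$
determined by
\[
\{X_\la Y\}=[X,Y]+(X|Y)\,\la\quad\text{for } Y\in\g,\qquad
\{X_\la\,\di P\}=(\la+\di)\{X_\la P\}.
\]
Let $\pi:\g\to\p$ be the projection along $\n_+$, and let $\rho:\Vc(\g)\to\Vc(\p)$ be the
homomorphism of differential algebras with $\rho(Y)=\pi(Y)+(f|Y)$ for $Y\in\g$. Then
\[
\Wc(\g,f)=\{P\in\Vc(\p)\mid \rho\{X_\la P\}=0\ \text{ for all } X\in\n_+\}
\]
is a differential subalgebra of $\Vc(\p)$. We call $u_1,\dots,u_n$ its {\it free generators\/}
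if it is the polynomial algebra in the algebraically independent elements $\di^r(u_i)$, $r\geqslant0$.

For $X\in\n_+$, $P\in\Vc(\p)$ and any basis $Y_1,\dots,Y_d$ of $\p$, the definitions give
\begin{equation}\label{action}
\rho\{X_\la P\}=\sum_{a,r}\frac{\di P}{\di Y_a^{(r)}}\,(\la+\di)^r
\Big(\big(f\big|[X,Y_a]\big)+\pi[X,Y_a]+(X|Y_a)\,\la\Big).
\end{equation}
We also have
\begin{equation}\label{rhorho}
\rho\{X_\la\,\rho(P)\}=\rho\{X_\la P\},\qquad X\in\n_+,\quad P\in\Vc(\g).
\end{equation}
Indeed, it is enough to take $P\in\p$, where $\rho(P)=P$, and $P\in\n_+$, where both sides vanish.

Define two gradings on $\Vc(\p)$ by giving $Y^{(r)}$ with $Y\in\g_{-k}$ the {\it height\/} $k$ and
the {\it weight\/} $k+r+1$. The {\it linear part\/} of an element of $\Vc(\p)$ is the sum of
its terms with one factor and no derivatives. It lies in $\p$.

\begin{prop}\label{prop:crit}
Let $u_1,\dots,u_n\in\Wc(\g,f)$ be homogeneous in weight. If their linear parts
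$v_1,\dots,v_n$ are linearly independent, then $u_1,\dots,u_n$ are free generators of $\Wc(\g,f)$.
\end{prop}

\begin{proof}
For $P\ne0$ let $P^\top$ be its nonzero component of greatest height. The weight of a monomial
exceeds its height by the number of factors plus the number of derivatives, so $u_i^\top=v_i$.
Choose a homogeneous basis $Y_1,\dots,Y_d$ of $\p$ with $Y_i=v_i$ for $i\leqslant n$.

Let $P\in\Wc(\g,f)$ be nonzero. For $X\in\g_j$ with $j\geqslant1$, the first of the three terms
in \eqref{action} lowers the height by $j-1$, and the other two lower it by $j$. So the first
term alone annihilates $P^\top$. Taking the coefficient of $\la^r$, we get
\begin{equation}\label{top}
\sum_a\big(f\big|[X,Y_a]\big)\,\frac{\di P^\top}{\di Y_a^{(r)}}=0,
\qquad X\in\n_+,\quad r\geqslant0.
\end{equation}
The case $P=u_i$ shows that $(f|[X,Y_i])=0$ for $i\leqslant n$. Consider the map
\[
\n_+\to\CC^{d-n},\qquad X\mapsto\Big(\big(f\big|[X,Y_a]\big)\Big)_{a>n}.
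\]
If $X$ is in its kernel, then $[f,X]\in\h\oplus\n_+$ is orthogonal to $\p$, so $[f,X]=0$ and $X=0$.
As $\dim\n_+=d-n$, the map is onto. Thus \eqref{top} says that $P^\top$ is a polynomial in the
$v_i^{(r)}$ only.

For a nonzero polynomial $Q$ in the $v_i^{(r)}$, let $Q(u)$ be the result of replacing each
$v_i^{(r)}$ by $\di^r(u_i)$. Since $\di$ preserves the height, $Q(u)^\top=Q^\top$. In particular
$Q(u)\ne0$, which is the algebraic independence. For $Q=P^\top$, the element
$P-Q(u)\in\Wc(\g,f)$ involves only heights smaller than that of $P^\top$. Heights are
nonnegative, so generation follows by induction.
\end{proof}

\subsection{Matrix realizations}
\label{subsec:mat}

Suppose now that $\g\subset\gl_N$ and $(X|Y)=\kappa\tr XY$ with $\kappa\ne0$. We require $\n_-$,
$\h$ and $\n_+$ to consist of strictly lower triangular, diagonal and strictly upper triangular
matrices, respectively. Define $F_{ij}\in\g$ by
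\begin{equation}\label{fij}
(F_{ij}|Z)=Z_{ji}\qquad\text{for all } Z\in\g.
\end{equation}
It lies in $\n_-$, $\h$ or $\n_+$ according as $i>j$, $i=j$ or $i<j$.

Let $\Dc=\Vc(\p)((\di^{-1}))$ be the ring of pseudo-differential operators, with coefficients
written to the left of the powers of $\di$. It has no zero divisors, so a one-sided inverse in
$\Dc$ is two-sided. Introduce the matrix $A=[a_{ij}]$ over $\Dc$ by
\begin{equation}\label{matA}
a_{ij}=\de_{ij}\,\di+\rho(F_{ij})=
\begin{cases}\de_{ij}\,\di+F_{ij}&\text{if } i\geqslant j,\\
f_{ji}&\text{if } i<j.\end{cases}
\end{equation}
If $x=\diag(x_1,\dots,x_N)$, then $F_{ij}\in\g_{x_i-x_j}$. So, giving $\di$ the weight $1$, we find that
\begin{equation}\label{wt}
a_{ij}\ \text{ is homogeneous of weight }\ 1+x_j-x_i.
\end{equation}
The transpose $L=A^t$ is the sum of $\di$ and a matrix over $\Vc(\p)$, so it is invertible
by a geometric series.

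\begin{prop}\label{prop:corner}
If $(L^{-1})_{N1}$ has an inverse in $\Dc$, then the coefficients of this inverse lie in $\Wc(\g,f)$.
\end{prop}

\begin{proof}
Fix $X\in\n_+$. Adjoin to $\Vc(\p)[\la]$ an element $\xi$ with $\xi^2=0$, and put $\di(\la)=0$ and
$\di(\xi)=\la\xi$. By the defining rules of the $\la$-bracket,
\[
\theta:P\mapsto P+\xi\,\rho\{X_\la P\}
\]
is a homomorphism of differential algebras. It therefore extends coefficientwise to a
homomorphism of the rings of pseudo-differential operators. Since
$([X,F_{ji}]|Z)=(ZX-XZ)_{ij}$ for $Z\in\g$, we have
\[
\{X_\la F_{ji}\}=\sum_k\big(F_{ki}X_{kj}-X_{ik}F_{jk}\big)+\la X_{ij}.
\]
Together with \eqref{rhorho} and $L\,\xi=\xi\,(L+\la)$, this gives
\[
\theta(L)=L+\xi\,(LX-XL+\la X)=(1-\xi X)\,L\,(1+\xi X).
\]
Hence $\theta(L^{-1})=(1-\xi X)\,L^{-1}(1+\xi X)$. The last row and the first column of $X$ are
zero, so $\theta$ fixes $(L^{-1})_{N1}$, and then it also fixes the inverse of this operator.
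\end{proof}

To find linear parts we use the {\it commutative specialization}. This is the ring homomorphism
on $\Dc$ which sends the $Y^{(r)}$ with $r\geqslant1$ to zero and $\di$ to a commuting variable $z$.
It does not change the linear parts of the coefficients. If we regard $Y\in\p$ as the function
$(Y|Z)$ of $Z\in\h\oplus\n_+$, then $L$ specializes to $z+f+Z$.

\begin{lem}\label{lem:lin}
Let $1\leqslant m\leqslant N$. If the matrix $f^{m-1}$ lies in $\g$, then the coefficient of
$z^{N-m}$ in $\det(z+f+Z)$ has the linear part $\kappa^{-1}(-f)^{m-1}$.
\end{lem}

\begin{proof}
The part of the determinant linear in $Z$ is
\[
z^N\tr\big((z+f)^{-1}Z\big)=\sum_{m=1}^N z^{N-m}\tr\big((-f)^{m-1}Z\big).
\]
If $f^{m-1}\in\g$, then $f^{m-1}\in\p$ and $\tr(f^{m-1}Z)=\kappa^{-1}(f^{m-1}|Z)$.
\end{proof}

\subsection{Noncommutative determinants}

The determinant of an $N\times N$ matrix $B=[b_{ij}]$ over $\Dc$ will mean
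\[
\det B=\sum_{\si\in\mathfrak S_N}\sgn\si\cdot b_{\si(1)\,1}\cdots b_{\si(N)\,N}.
\]
Call $B$ {\it almost triangular\/} if $b_{ij}=0$ for $j>i+1$ and all $c_i=b_{i\,i+1}$ are
invertible. A permutation contributing to $\det B$ then satisfies $\si(j)\geqslant j-1$, so its
cycles are intervals. The terms of $\det B$ thus correspond to the ways of cutting $\{1,\dots,N\}$ into
intervals. The interval $\{j,\dots,i\}$ contributes the factor
\begin{equation}\label{interval}
(-1)^{i-j}\,b_{ij}\,c_j\cdots c_{i-1},
\end{equation}
and the factors are multiplied in the order of the intervals. Summing over all sets of cuts
$1\leqslant i_1<\dots<i_k<N$, put
\[
S(B)=\sum(-1)^k\,b_{i_1 1}\,c_{i_1}^{-1}\,b_{i_2\,i_1+1}\,c_{i_2}^{-1}\cdots
c_{i_k}^{-1}\,b_{N\,i_k+1},
\]
where the term with $k=0$ is $b_{N1}$. If all $c_i$ are scalars, then comparing terms gives
\begin{equation}\label{detS}
\det B=(-1)^{N-1}c_1\cdots c_{N-1}\,S(B).
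\end{equation}

\begin{lem}\label{lem:hess}
If $B$ is almost triangular and $B^t$ is invertible, then $S(B)$ is the inverse of the $(N,1)$
entry of $(B^t)^{-1}$.
\end{lem}

\begin{proof}
Define a row vector $q$ by $q_1=1$ and $q_{i+1}=-\sum_{j\leqslant i}q_j\,b_{ij}\,c_i^{-1}$. The
first $N-1$ entries of $qB^t$ vanish. The last one is $\sum_jq_j\,b_{Nj}$, which equals $S(B)$
by iterating the recursion. Now compare the first entries in $q=(0,\dots,0,S(B))\,(B^t)^{-1}$.
\end{proof}

\section{Generators of $\Wc(\gl_n,f)$, $\Wc(\oa_{2n+1},f)$ and $\Wc(\spa_{2n},f)$}
\label{sec:abc}

We keep the setting of Sec.~\ref{subsec:mat}. The next statement will also serve in type $G_2$.

\begin{prop}\label{prop:det}
Suppose that $f_{ij}\ne0$ exactly when $i=j+1$, and write
\begin{equation}\label{detA}
\det A=\di^N+w_1\,\di^{N-1}+\dots+w_N.
\end{equation}
Then each $w_m$ is an element of $\Wc(\g,f)$ of weight $m$. If $f^{m-1}\in\g$, then its linear part
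is $\kappa^{-1}(-f)^{m-1}\ne0$.
\end{prop}

\begin{proof}
The matrix $A$ is almost triangular with scalar $c_i$. By \eqref{detS} and Lemma~\ref{lem:hess},
$\det A$ is a scalar multiple of the inverse of $(L^{-1})_{N1}$, so Proposition~\ref{prop:corner}
applies. By \eqref{wt}, every term of $\det A$ has weight $N$. The last claim follows from
Lemma~\ref{lem:lin} and $f^{N-1}\ne0$.
\end{proof}

Let $E_{ij}$ be the matrix units and set $i'=N+1-i$. In type $C$, let $\varepsilon_i=1$ for
$i\leqslant n$ and $\varepsilon_i=-1$ for $i>n$. Each Lie algebra in the following table is the span
of the listed elements $F_{ij}$, and these elements satisfy \eqref{fij}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
\g&N&\kappa&F_{ij}&f\\ \hline
\gl_n&n&1&E_{ij}&F_{21}+\dots+F_{n\,n-1}\\
\oa_{2n+1}&2n+1&\frac12&E_{ij}-E_{j'i'}&F_{21}+\dots+F_{n+1\,n}\\
\spa_{2n}&2n&\frac12&E_{ij}-\varepsilon_i\varepsilon_jE_{j'i'}
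&F_{21}+\dots+F_{n\,n-1}+\frac12F_{n'n}
\end{array}
\]
In all three cases the only nonzero entries of $A$ above the diagonal are the $a_{i\,i+1}$, which
equal $1$ for $i\leqslant n$ and $-1$ for $i>n$. These are the matrices of \cite[Secs.~3--5]{mr:cw}.
The coefficient $w_1=\sum_iF_{ii}$ vanishes in types $B$ and $C$.

\begin{thm}\label{thm:abc}
In each of the three cases, $\Wc(\g,f)$ contains every coefficient of \eqref{detA}. It has the free
generators $w_1,\dots,w_n$ for $\g=\gl_n$, and $w_2,w_4,\dots,w_{2n}$ for $\g=\oa_{2n+1}$ and
$\g=\spa_{2n}$.
\end{thm}

\begin{proof}
The Lie algebra $\gl_n$ contains all powers of $f$. The other two consist of the matrices which are
skew-adjoint for a bilinear form, so they contain the odd powers of $f$. The nonzero powers of a
nilpotent matrix are linearly independent. Hence Propositions~\ref{prop:det} and~\ref{prop:crit}
give the result.
\end{proof}

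\section{Generators of $\Wc(\oa_{2n},f)$}
\label{sec:d}

Let $N=2n$ with $n\geqslant2$, so that $n'=n+1$. For $\g=\oa_{2n}$ take $\kappa=\frac12$, so that
$F_{ij}=E_{ij}-E_{j'i'}$, and let
\[
f=F_{21}+\dots+F_{n\,n-1}+F_{n'\,n-1}.
\]
Above the diagonal, $A$ has the entries $a_{i\,i+1}=1$ for $i<n$ and $a_{i\,i+1}=-1$ for $i>n$, the
entries $a_{n-1\,n+1}=1$ and $a_{n\,n+2}=-1$, and zeros elsewhere. Subtract row $n'$ from row $n$, and then
column $n$ from column $n'$. The resulting matrix
\begin{equation}\label{matB}
B=(1-E_{nn'})\,A\,(1-E_{nn'})
\end{equation}
is almost triangular with
\[
(c_1,\dots,c_{2n-1})=(1,\dots,1,-2\,\di,-1,\dots,-1).
\]
On and below the diagonal it differs from $A$ only in the entries $b_{nj}=F_{nj}-F_{n'j}$ and
$b_{j'n'}=F_{j'n'}-F_{j'n}$ with $j<n$.

Insert a new row and a new column in the middle of $B$, with $\di^{-1}$ at their intersection and
zeros elsewhere. This gives the $(2n+1)\times(2n+1)$ matrix of \cite[Sec.~6]{mr:cw}. Let $D$ be its
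determinant. Thus $D$ is obtained from $\det B$ by inserting $\di^{-1}$ after the $n$-th factor of
each term. Let $D_n$ and $\overline D_n$ be the determinants of the upper left and lower right
$n\times n$ blocks of $B$, and let $y_n$ be the constant term of the differential operator $D_n$.

\begin{thm}\label{thm:d}
We have
\begin{equation}\label{formD}
D=\di^{2n-1}+w_2\,\di^{2n-3}+w_3\,\di^{2n-4}+\dots+w_{2n-1}+(-1)^n\,y_n\,\di^{-1}y_n,
\end{equation}
where $y_n$ and all $w_m$ lie in $\Wc(\oa_{2n},f)$. This algebra has the free generators
$w_2,w_4,\dots,w_{2n-2}$ and $y_n$.
\end{thm}

\begin{proof}
Consider a term of $\det B$, written as a product of factors \eqref{interval}. If $n$ is a cut, then
the inserted factor $\di^{-1}=-2\,c_n^{-1}$ occupies the place of $c_n^{-1}$ in the corresponding term
of $S(B)$. If $n$ is not a cut, then the inserted factor is followed by $c_n$, and $\di^{-1}c_n=-2$.
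Therefore $D=2\,(-1)^{n-1}S(B)$. By \eqref{matB},
\[
(B^t)^{-1}=(1+E_{n'n})\,L^{-1}(1+E_{n'n}),
\]
and this matrix has the same $(N,1)$ entry as $L^{-1}$, because $n'\ne N$ and $n\ne1$. By
Lemma~\ref{lem:hess} and Proposition~\ref{prop:corner}, all coefficients of $D$ lie in
$\Wc(\oa_{2n},f)$.

Since $x_n=x_{n'}$, the entries of $B$ have the weights \eqref{wt}. So $D$ has weight $2n-1$ and $y_n$
has weight $n$. By \eqref{matB}, the commutative specialization of $D$ is $z^{-1}\det(z+f+Z)$. As
$\tr Z=0$, the differential part of $D$ has the form shown in \eqref{formD}, with $w_m$ of weight $m$.

The terms of $D$ with a cut at $n$ add up to $D_n\,\di^{-1}\overline D_n$, and the other terms are
differential operators. Let $*$ be the anti-automorphism of $\Dc$ which fixes $\Vc(\p)$ and sends $\di$
to $-\di$. We have $b_{j'i'}=-b_{ij}^{*}$ for $i,j\leqslant n$, so reflecting the intervals in
\eqref{interval} gives $\overline D_n=(-1)^nD_n^{*}$. Write $D_n=Q\,\di+y_n$ with a differential
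operator $Q$. Then
\[
D_n\,\di^{-1}\overline D_n=(-1)^n\,(Q+y_n\di^{-1})(y_n-\di\,Q^{*}),
\]
which differs from $(-1)^ny_n\di^{-1}y_n$ by a differential operator. This proves \eqref{formD}.
The coefficient of $\di^{-1}$ in $D$ is thus $(-1)^ny_n^2$. Its invariance means that
$2\,y_n\,\rho\{X_\la\,y_n\}=0$ for all $X\in\n_+$. Since $\Vc(\p)[\la]$ has no zero divisors,
$y_n\in\Wc(\oa_{2n},f)$.

By Lemma~\ref{lem:lin}, the linear part of $w_{2k}$ is $-2f^{2k-1}$ for $1\leqslant k\leqslant n-1$.
These powers are nonzero, as the $(N,1)$ entry of $f^{2n-2}$ is $\pm2$. The linear part of $y_n$ comes
from the term of $D_n$ without cuts and equals $(-1)^{n-1}(F_{n1}-F_{n'1})\ne0$. Interchanging the
indices $n$ and $n'$ changes its sign and fixes all powers of $f$. The $n$ linear parts are
therefore independent, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Generators of $\Wc(\g_2,f)$}
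\label{sec:g}

Here $\g_2$ denotes the simple Lie algebra of type $G_2$, with the simple roots $\al$ (long) and $\be$
(short). We use its standard embedding in $\oa_7$, as in \cite[Sec.~7]{mr:cw}. Take $N=7$ and
$\kappa=\frac12$, and put $M_{ij}=E_{ij}-E_{j'i'}$. A basis of $\g_2$ consists of
\[
H_\al=-M_{22}+M_{33},\qquad H_\be=-M_{11}+M_{22}-2M_{33},
\]
and the following vectors $X_\ga$ and $Y_\ga$ for the roots $\ga$ and $-\ga$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\ga&X_\ga&Y_\ga&(X_\ga|Y_\ga)\\ \hline
\al&-M_{23}&M_{32}&-1\\
\be&-M_{12}-2M_{34}&M_{21}+M_{43}&-3\\
\al+\be&-M_{13}+2M_{24}&M_{31}-M_{42}&-3\\
\al+2\be&-M_{14}-M_{25}&\frac32M_{41}+\frac34M_{52}&-\frac94\\
\al+3\be&M_{15}&-\frac94M_{51}&-\frac94\\
2\al+3\be&-M_{16}&\frac94M_{61}&-\frac94
\end{array}
\]
Let $f=Y_\al+Y_\be$. This is the matrix used for $\oa_7$ in Sec.~\ref{sec:abc}, so $A$ is almost
triangular with the superdiagonal $(1,1,1,-1,-1,-1)$. By \eqref{fij},
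\[
F_{11}=-H_\al-\tfrac23H_\be,\qquad F_{22}=-H_\al-\tfrac13H_\be,\qquad F_{33}=-\tfrac13H_\be,
\]
and $F_{ij}=\sum_\ga(X_\ga)_{ji}\,Y_\ga/(X_\ga|Y_\ga)$ for $i>j$. Explicitly,
\begin{gather*}
F_{21}=\tfrac13Y_\be,\qquad F_{32}=Y_\al,\qquad F_{43}=\tfrac23Y_\be,\qquad
F_{31}=\tfrac13Y_{\al+\be},\qquad F_{42}=-\tfrac23Y_{\al+\be},\\
F_{41}=F_{52}=\tfrac49Y_{\al+2\be},\qquad F_{51}=-\tfrac49Y_{\al+3\be},\qquad
F_{61}=\tfrac49Y_{2\al+3\be}.
\end{gather*}
The other entries follow from $F_{ij}=-F_{j'i'}$. Thus $A$ is the $7\times7$ matrix displayed in
\cite[Sec.~7]{mr:cw}, and $w_1=0$ in \eqref{detA}.

\begin{thm}\label{thm:g}
The algebra $\Wc(\g_2,f)$ contains the coefficients $w_2,\dots,w_7$ of $\det A$, and it has the free
generators $w_2$ and $w_6$.
\end{thm}

\begin{proof}
The matrices $f$ and $f^5=M_{61}$ lie in $\g_2$ and are linearly independent. Apply
Propositions~\ref{prop:det} and~\ref{prop:crit}.
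\end{proof}

\begin{remark}\label{rem:norm}
We have scaled the last three vectors $Y_\ga$ so as to reproduce the matrix of \cite{mr:cw}. The
formulas in terms of $\oa_8$ in the proof of \cite[Theorem~7.1]{mr:cw} give instead
$M_{41}+\frac12M_{52}$, $-\frac12M_{51}$ and $\frac12M_{61}$. With that choice, the factors $\frac49$ in
front of $Y_{\al+2\be}$, $Y_{\al+3\be}$ and $Y_{2\al+3\be}$ must be replaced by $\frac23$, $2$ and $2$,
respectively. Without this replacement, $w_6$ would change its linear part while keeping its image under
the map $\phi$ below. By Proposition~\ref{prop:chev}, it would then not lie in $\Wc(\g_2,f)$.
\qed
\end{remark}

\section{Chevalley-type theorem}
\label{sec:chev}

Let $\phi:\Vc(\p)\to\Vc(\h)$ be the homomorphism of differential algebras which fixes $\h$ and kills
$\n_-$. It kills all entries below the diagonal in the matrices considered above. Hence it takes
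$\det A$ to the {\it Miura operator\/} $(\di+F_{11})\cdots(\di+F_{NN})$ in types $A$, $B$, $C$ and $G_2$,
while in type $D$
\[
\phi(D)=(\di+F_{11})\cdots(\di+F_{nn})\,\di^{-1}\,(\di+F_{n'n'})\cdots(\di+F_{1'1'}).
\]
This identifies the images of all the generators.

For completeness we also prove, for any $\g$, the known fact that $\phi$ identifies $\Wc(\g,f)$ with the
joint kernel of the screening operators; cf. \cite[Proposition~2.2]{mr:cw}. For injectivity see also
\cite[Theorem~8.1]{dskv:sc}. The argument is an algebraic form of the one with Miura opers in
\cite[Ch.~8]{f:lc}, with a dimension count in place of the geometry.

For each simple root $\al_i$ take Chevalley generators $e_i$, $f_i$, $h_i=[e_i,f_i]$, and put
\[
\epsilon_i=(e_i|f_i),\qquad \nabla_i=\di-h_i/\epsilon_i,\qquad V_{ir}=\nabla_i^{\,r}(1).
\]
The {\it screening operator\/} $V_i$ is the derivation of $\Vc(\h)$ with $V_i(H^{(r)})=\al_i(H)\,V_{ir}$
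for $H\in\h$. This agrees with the definition in \cite{mr:cw}, because
\[
\sum_{r\geqslant0}\frac{V_{ir}\,z^r}{r!}
=\exp\Big(-\sum_{m\geqslant1}\frac{h_i^{(m-1)}z^m}{\epsilon_i\,m!}\Big):
\]
both sides solve $dV/dz=\nabla_iV$ with $V(0)=1$.

\begin{prop}\label{prop:chev}
The homomorphism $\phi$ maps $\Wc(\g,f)$ isomorphically onto $\bigcap_i\ker V_i$.
\end{prop}

\begin{proof}
Write $\rho\{X_\la P\}=\sum_r\la^r\,X[r]P/r!$ for $X\in\n_+$. By the Jacobi identity for the
$\la$-bracket and \eqref{rhorho}, we have $\big[X[r],X'[s]\big]=[X,X'][r+s]$. So $\n_+[t]$ acts on
$\Vc(\p)$, with $Xt^r$ acting as $X[r]$. By \eqref{action}, $X[r]$ lowers the weight by $j+r$ if $X$ has
degree $j$ in the grading of $\g$. Let $\Ic\subset\Vc(\p)$ be the space of invariants of the ideal
$\m=t\,\n_+[t]$. We first show that $\phi:\Ic\to\Vc(\h)$ is bijective.

Grade $\Vc(\p)[\la]$ by $\deg Y^{(r)}=r$ and $\deg\la=1$. The third term in \eqref{action} raises this
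degree by one, and the other two preserve it. Let $P_0$ be the top component of a nonzero $P\in\Ic$. As
$\rho\{X_\la P\}$ does not depend on $\la$, we get
\[
\sum_a(X|Y_a)\,\frac{\di P_0}{\di Y_a^{(r)}}=0,\qquad X\in\n_+,\quad r\geqslant0.
\]
Hence $P_0\in\Vc(\h)$. Since $\phi$ preserves the degree, $\phi(P)\ne0$. Thus $\phi$ is injective on
$\Ic$, and $\dim\Ic_l\leqslant\dim\Vc(\h)_l$, where the subscript indicates the weight.

Choose a weight-preserving projection $p:\Vc(\p)\to\Ic$. Since $\m$ lowers the weight, every nonzero $P$
is sent to a nonzero element of $\Ic$ by some element of the enveloping algebra ${\rm U}(\m)$. So
$P\mapsto\big(u\mapsto p(uP)\big)$ embeds $\Vc(\p)_l$ into $\bigoplus_k\Hom({\rm U}(\m)_k,\Ic_{l-k})$, where
$Xt^r$ has degree $j+r$ as above. By the Poincar\'e--Birkhoff--Witt theorem,
$\dim{\rm U}(\m)_k=\dim\Vc(\n_-)_k$. Denoting this number by $s_k$, we obtain
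\[
\sum_k s_k\dim\Vc(\h)_{l-k}=\dim\Vc(\p)_l\leqslant\sum_k s_k\dim\Ic_{l-k}.
\]
As $s_0=1$, this forces $\dim\Ic_l=\dim\Vc(\h)_l$, and bijectivity follows.

Now consider the map $\tau_i=\sum_r(V_{ir}/r!)\,\phi\circ e_i[r]$ from $\Vc(\p)$ to $\Vc(\h)$. It is
obtained from $\phi\rho\{{e_i}_\la\,\cdot\,\}$ by replacing $\la^r$ with $V_{ir}$, and this replacement
turns $\la+\di$ into $\nabla_i$. So $\tau_i(Y^{(r)})=\nabla_i^{\,r}\tau_i(Y)$. We have
$\tau_i(f_i)=h_i+\epsilon_iV_{i1}=0$. The other negative root vectors $Y$ are also killed, because
$[e_i,Y]\in\n_-$ and $(e_i|Y)=0$. Finally, $\tau_i(H)=-(f|e_i)\,\al_i(H)$ for $H\in\h$. By the Leibniz rule,
$\tau_i=-(f|e_i)\,V_i\circ\phi$. For $P\in\Ic$ this reads
\[
\phi\big(e_i[0]P\big)=-(f|e_i)\,V_i\,\phi(P).
\]
Here $(f|e_i)\ne0$, and $e_i[0]P\in\Ic$ because $\m$ is an ideal. So $e_i[0]P=0$ if and only if
$V_i\,\phi(P)=0$. The $e_i$ generate $\n_+$, so $\Wc(\g,f)$ is the joint kernel of the $e_i[0]$ on $\Ic$,
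and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dsk:fa}
A. De Sole and V. G. Kac,
{\it Finite vs affine $W$-algebras},
Jpn. J. Math. {\bf 1} (2006), 137--261.

\bibitem{dskv:cw}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical $\Wc$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within the
theory of Poisson vertex algebras},
Comm. Math. Phys. {\bf 323} (2013), 663--711.

\bibitem{dskv:sc}
A. De Sole, V. G. Kac and D. Valeri,
{\it Structure of classical (finite and affine) $\Wc$-algebras},
J. Eur. Math. Soc. {\bf 18} (2016), 1873--1908.

\bibitem{dskv:gl}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical $\Wc$-algebras for $\gl_N$ and associated integrable Hamiltonian hierarchies},
arXiv:1509.06878.

\bibitem{dskv:ca}
A. De Sole, V. G. Kac and D. Valeri,
{\it Classical affine $\Wc$-algebras and the associated integrable Hamiltonian hierarchies for
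classical Lie algebras},
Comm. Math. Phys. {\bf 360} (2018), 851--918.

\bibitem{ds:la}
V. G. Drinfeld and V. V. Sokolov,
{\it Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. {\bf 30} (1985), 1975--2036.

\bibitem{f:lc}
E. Frenkel,
{\it Langlands correspondence for loop groups},
Cambridge University Press, Cambridge, 2007.

\bibitem{ggrw:q}
I. Gelfand, S. Gelfand, V. Retakh and R. L. Wilson,
{\it Quasideterminants},
Adv. Math. {\bf 193} (2005), 56--141.

\bibitem{mr:cw}
A. I. Molev and E. Ragoucy,
{\it Classical $\Wc$-algebras in types $A$, $B$, $C$, $D$ and $G$},
Comm. Math. Phys. {\bf 336} (2015), 1053--1084; arXiv:1403.1700.

\bibitem{mr:cc}
A. I. Molev and E. Ragoucy,
{\it Classical $\Wc$-algebras for centralizers},
arXiv:1911.08645.

\bibitem{s:ss}
U. R. Suh,
{\it Structures of (supersymmetric) classical $W$-algebras},
arXiv:2004.07958.

\end{thebibliography}

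\end{document}
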